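\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{A criterion for uniform convergence of K\"ahler-Ricci flows on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of K\"ahler-Ricci flows on Fano manifolds converge uniformly to their soliton limits. The initial metric and the complex structure may both vary, the limits may be singular, and nothing is assumed about curvature or automorphism groups. The criterion is a one-sided bound for the canonical volume form of the initial metric. On a fixed manifold, the time needed to approach the limit grows at most linearly in the size of the initial potential. The growth is linear exactly when the manifold degenerates to a soliton of non-maximal entropy, and the time is bounded exactly when Tian's $\alpha$-invariant exceeds one.
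\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a Fano manifold of dimension $n\ge2$. All K\"ahler metrics below lie in $2\pi c_1(M)$. By \cite{Cao}, the normalized K\"ahler-Ricci flow
\begin{align}\label{flow}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\omega_t
\end{align}
exists for all $t\ge0$. The solution of the Hamilton-Tian conjecture \cite{CW,Ba,WZ1} and the uniqueness theorems of Chen-Sun-Wang \cite{CSW} and Han-Li \cite{HL} describe its limit.\footnote{KR, KE and VF stand for K\"ahler-Ricci, K\"ahler-Einstein and vector field. Q-Fano varieties are klt, and a KR soliton on such a variety has bounded potentials.}

\begin{theo}\label{known}
There is a Q-Fano variety $M_\infty$ with a KR soliton $\omega_\infty$, depending only on $M$, to which every solution of (\ref{flow}) converges in the Gromov-Hausdorff topology, and smoothly on $\Reg(M_\infty)$ in the Cheeger-Gromov sense.
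\end{theo}

Wang-Zhu \cite{WZ2} proved the independence of the initial metric when ${\rm Aut}_0(M_\infty)$ is reductive. Under a reductivity assumption they also treated smooth jumps of the complex structure to a soliton of maximal entropy. Their method compares flows whose initial metrics lie in a $C^2$-bounded set. Flows near a smooth KE metric or KR soliton were studied by Sun-Wang \cite{SW} and Tian-Zhang-Zhu \cite{TZZ}, and Lam \cite{La} found the asymptotics of a flow with a smooth KE limit.

Theorem \ref{known} concerns one flow at a time. We ask for which families of flows the convergence is uniform. Define the \emph{waiting time}
$$T_\epsilon(\omega_0)=\inf\{T\ge0\,|~\dist_{GH}((M,\omega_t),(M_\infty,\omega_\infty))\le\epsilon\ \text{ for all }t\ge T\}.$$
A family of flows \emph{converges uniformly} if, for each $\epsilon>0$, $T_\epsilon$ is bounded on its initial metrics.

To state the answer, put $m_\omega=\omega^n/\int_M\omega^n$ and normalize the Ricci potential by
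$$\Ric(\omega)-\omega=\ddb h_\omega,\qquad \int_Me^{h_\omega}dm_\omega=1.$$
The \emph{canonical measure} $\mu_\omega=e^{h_\omega}m_\omega$ is the probability volume form with Ricci form $\omega$. Set
$$H(\omega)=\int_Mh_\omega\,d\mu_\omega\ge0,\qquad H_M=\inf_\omega H(\omega).$$
Perelman's entropy $\lambda$, normalized with the measure $m_\omega$, satisfies $\lambda\le n-H$ and $\sup\lambda=n-H_M$ \cite{He,DS}. So a metric of almost maximal entropy almost minimizes $H$. Our main result is

\begin{theo}\label{main}
There are $\delta_n,\epsilon_n>0$, depending only on $n$, such that for any family $\{(M_a,\omega^a)\}$ of $n$-dimensional Fano manifolds with K\"ahler metrics the following are equivalent.

1) The flows starting from $\omega^a$ converge uniformly.

2) $\sup_aT_{\epsilon_n}(\omega^a)<\infty$.

3) There are a constant $K$ and K\"ahler metrics $\hat\omega^a$ on $M_a$ such that
\begin{align}\label{criterion}
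H(\hat\omega^a)\le H_{M_a}+\delta_n\quad\text{and}\quad\mu_{\hat\omega^a}\le K\mu_{\omega^a}.
\end{align}

Under 3), $T_\epsilon(\omega^a)$ is bounded in terms of $n,K,\epsilon$ only. If moreover all $M_a$ equal $M$, then for any $a_i$ and any $t_i\to\infty$ the metrics $\omega^{a_i}_{t_i}$ converge to $\omega_\infty$ smoothly on $\Reg(M_\infty)$ in the Cheeger-Gromov sense.
\end{theo}

Condition (\ref{criterion}) requires no bound on the curvature, the diameter or the entropy of $\omega^a$. On a fixed manifold it becomes an integrability condition.

\begin{cor}\label{fixed}
Fix a K\"ahler metric $\omega_*$ on $M$ and let $\omega^a=\omega_*+\ddb\varphi_a$.

1) The flows starting from $\omega^a$ converge uniformly if
\begin{align}\label{integrable}
\sup_a\int_Me^{-(\varphi_a-\sup\varphi_a)}\omega_*^n<\infty.
\end{align}

2) If $M$ admits a KR soliton, then every uniformly convergent family satisfies (\ref{integrable}) after each $\omega^a$ is pulled back by a suitable automorphism.

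3) The family of all flows on $M$ converges uniformly if and only if Tian's invariant satisfies $\alpha(M)>1$.
\end{cor}

Next we measure the failure of uniformity. For $\omega'=\omega+\ddb\varphi$ write
$$d(\omega,\omega')={\rm osc}\,\varphi,\qquad I(\omega,\omega')=\int_M\varphi\,(dm_\omega-dm_{\omega'}),$$
and let $\tau_\epsilon(r)=\sup\{T_\epsilon(\omega)\,|~d(\omega_*,\omega)\le r\}$. If a Q-Fano variety $Y$ carries a KR soliton, $H(Y)$ denotes the value of $H$ at that soliton.

\begin{defi}
A Q-Fano variety $X$ degenerates to a Q-Fano variety $Y$ if there is a flat projective $\mathbb Q$-Gorenstein family over a smooth pointed curve which has special fibre $Y$ and is trivial with fibre $X$ away from the marked point.
\end{defi}

\begin{theo}\label{waiting}
Let $0<\epsilon\le\epsilon_n$.

1) There are $C_1=C_1(M,\omega_*)$ and $C_2=C_2(M,\omega_*,\epsilon)$ such that for every $\omega$,
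$$T_\epsilon(\omega)\le\min\{\delta_n^{-1}d(\omega_*,\omega),\ C_1I(\omega_*,\omega)\}+C_2.$$

2) If $M$ degenerates to a KR soliton $Y$ with $H(Y)>H_M$, then $\liminf_{r\to\infty}\tau_\epsilon(r)/r>0$.

3) If there is no such degeneration, then $\tau_\epsilon(r)=o(r)$.
\end{theo}

Case 2) occurs in every dimension, for example on $\mathbb CP^2\times\mathbb CP^{n-2}$, so the linear bound in $d$ is optimal. Finally we apply Theorem \ref{main} to deformations of the complex structure.

\begin{theo}\label{deform}
Suppose that $(M_i,\omega^i)$ converges to $(M',\omega')$ in the $C^\infty$ Cheeger-Gromov sense, together with the complex structures. The following are equivalent.

1) $H_{M_i}\to H_{M'}$.

2) The flows starting from $\omega^i$ converge uniformly.

3) $(M_i)_\infty\to M'_\infty$ in the Gromov-Hausdorff topology.

If these hold and all $M_i$ are biholomorphic to $M$, then $M_\infty$ and $M'_\infty$ are isomorphic as KR solitons.
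\end{theo}

When $M'$ is a jump of $M$ and admits a soliton, 1) is the maximal entropy condition of \cite{WZ2}. Their theorem on jumps and their uniqueness of solitons in an orbit closure therefore follow without reductivity; for smooth solitons see also \cite{TZZ}. In Theorem \ref{deform} the limits may be singular and the $M_i$ may be distinct.

The sections are arranged as follows. Section 1 derives Perelman's estimates from a lower bound on the canonical measure. Section 2 compares $H$ along a flow with its value at an arbitrary metric. Section 3 shows that only finitely many soliton VFs occur in a bounded class, which produces the gap $\delta_n$. Section 4 shows that a flow with almost minimal $H$ stays near one soliton for all time. The results above are proved in Sections 5 and 6.

\section{A priori estimates for KR flow}

Fano manifolds of dimension $n$ form finitely many deformation families \cite{KMM}, so volumes and Hilbert polynomials take finitely many values. We use $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$ and $\Box=\partial_t-\Delta$. Along the flow we write $h_t,\mu_t,H(t)$. The standard evolution equations are
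\begin{align}
&\partial_t\mu=(h-H)\mu,\qquad \Box h=h-H,\label{ev1}\\
&\Box|\nabla h|^2=|\nabla h|^2-|\nabla\nabla h|^2-|\nabla\bar\nabla h|^2,\qquad \Box\Delta h=\Delta h+|\nabla\bar\nabla h|^2.\label{ev2}
\end{align}
Since $|\nabla\bar\nabla h|^2\ge(\Delta h)^2/n$, the maximum principle gives
\begin{align}\label{scal}
R-n=\Delta h\ge-\frac{n}{1-e^{-t}}.
\end{align}
The right side is at least $-2n$ for $t\ge1$. By the weighted Poincar\'e inequality \cite{Fu} and (\ref{ev1}),
\begin{align}\label{Q}
Q(f):=\int_M|\nabla f|^2d\mu-{\rm Var}_\mu(f)\ge0,\qquad \dot H=-Q(h)\le0.
\end{align}

\subsection{The canonical measure and the Ricci iterate}

The first lemma is a quantitative form of an argument of Perelman \cite{ST}.

\begin{lem}\label{dominate}
Let $\bar H(t)=\int_t^\infty e^{t-s}H(s)ds\le H(t)$. Then $h_t\le\bar H(t)+2n$ for $t\ge1$, and
$$\mu_t\le e^{n(t+1)}\mu_0\quad\text{for all }t\ge0.$$
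\end{lem}

\begin{proof}
Let
$$a(t)=-ne^t\log(1-e^{-t})=n\sum_{k\ge1}k^{-1}e^{-(k-1)t}.$$
Then $\dot a=a-n/(1-e^{-t})$ and $\dot{\bar H}=\bar H-H$. By (\ref{ev1}) and (\ref{scal}), $q=h-\bar H-a$ satisfies $\partial_tq\ge q$ at each point.

If $q$ were positive somewhere, then $q\ge ce^t$ on a fixed open set $U$ at all later times. As $\partial_t\log\mu\ge q-H(0)$, we would get $\mu_t(U)\to\infty$, which is impossible. Hence $h\le\bar H+a$, and so $\partial_t\log\mu\le a$. Finally, $a\le2n$ on $[1,\infty)$ and $\int_0^ta\le n(t+1)$.
\end{proof}

By Yau's theorem there is a unique K\"ahler metric $\eta=\eta_\omega$ with $m_\eta=\mu_\omega$. This is the Ricci iterate of $\omega$, and $\Ric(\eta)=\omega>0$. It was applied to the flow in \cite{ZK,WZ1}, where its geometry is controlled through Perelman's estimates. We argue in the opposite direction.

\begin{lem}\label{diameter}
Let $\omega'$ be a K\"ahler metric and $\nu\le Am_{\omega'}$ a probability measure such that ${\rm Var}_\nu(f)\le A\int|\nabla f|^2_{\omega'}d\nu$ for all Lipschitz $f$. If $\nu\le K\mu_\omega$, then
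$$\diam(M,\eta_\omega)\le C(n,A)K.$$
In particular this applies to $\nu=\mu_{\omega'}$ when $e^{h_{\omega'}}\le A$.
\end{lem}

\begin{proof}
Fix $x\in M$. Let $f=\dist_\eta(x,\cdot)$ and $\bar f=\int f\,d\nu$. Since $|\nabla f|^2_{\omega'}\le{\rm tr}_{\omega'}\eta$ and $\int{\rm tr}_{\omega'}\eta\,dm_{\omega'}=n$, we have ${\rm Var}_\nu(f)\le nA^2$. Put $r=\sqrt{2n}A$. The annulus $\{|f-\bar f|\le r\}$ has $\nu$-measure at least $1/2$. If $\bar f>r$, the Bishop-Gromov inequality gives
$$\frac1{2K}\le m_\eta\{|f-\bar f|\le r\}\le1-\Big(\frac{\bar f-r}{\bar f+r}\Big)^{2n}\le\frac{4nr}{\bar f}.$$
Thus $\bar f\le8nrK$ for every $x$, and $\diam(M,\eta)\le16nrK$ by the triangle inequality. The last assertion follows from (\ref{Q}).
\end{proof}

\begin{lem}\label{eta}
Suppose that $\Ric(\eta)>0$ and $\diam(M,\eta)\le D$. There are $C,\alpha_0>0$, depending only on $n,D$, with the following properties.

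1) If $\eta+\ddb\varphi>0$, then $\sup\varphi\le\int\varphi\,dm_\eta+C$.

2) If $m_{\omega'}=Fm_\eta$ and $\|F\|_{L^{n+1}(m_\eta)}\le A$, then $d(\omega',\eta)\le C(n,D,A)$.

3) $h_\eta\le C$, $\int|h_\eta|dm_\eta\le C$ and $\int e^{-\alpha_0h_\eta}dm_\eta\le C$.
\end{lem}

\begin{proof}
The Green function of $\eta$ is uniformly bounded below, and its Sobolev and Poincar\'e constants are uniformly bounded. This gives 1), and 2) is Yau's $C^0$-estimate by Moser iteration. The function $\phi=h_\eta$ satisfies $\eta+\ddb\phi>0$ and $\int\phi\,dm_\eta\le0\le\sup\phi$. So 1) gives the first two bounds in 3).

For the last bound we use a result of Liu-Sz\'ekelyhidi \cite[Section 1]{LS}: on a polarized K\"ahler manifold with $\Ric>-1$ and ${\rm vol}\,B(p,1)>v$, one has $\int_{B(p,1)}R<C(n,v)$. Applied to $k\eta$, $k\in\mathbb N$, it gives $\int_{B(p,r)}R\,dm_\eta\le Cr^{2n-2}$ for all $p$ and $r$.

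Let $P_s$ be the heat semigroup of $\eta$. The Li-Yau Gaussian bound now yields $P_sR\le C/s$ for $s\le1$, and $|P_1\phi|\le C$. Since $\partial_sP_s\phi=P_s(R-n)$, $R>0$ and $\int R\,dm_\eta=n$, we obtain
$$P_s\phi\ge-C-C\log\frac1s,\qquad\|\phi-P_s\phi\|_{L^1(m_\eta)}\le2ns.$$
Hence $m_\eta\{\phi<-1-C-C\log\frac1s\}\le2ns$ for all $s\in(0,1]$, which proves the exponential integrability.
\end{proof}

The barrier in the next proof is of the type used by Guedj-Zeriahi \cite{GZ}.

\begin{lem}\label{smoothing}
Let $\eta=\eta_{\omega_0}$ and suppose that $\diam(M,\eta)\le D$. There are $T,C$, depending only on $n,D$, such that $|h_T|\le C$ and $d(\omega_T,\eta)\le C$.
\end{lem}

\begin{proof}
Let $\phi=h_\eta$, so that $\omega_0=\eta+\ddb\phi$. Then $\omega_t=\eta+\ddb\varphi_t$, where
\begin{align}\label{ma}
\dot\varphi=\log\frac{(\eta+\ddb\varphi)^n}{\eta^n}+\varphi-\phi,\qquad\varphi_0=\phi.
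\end{align}
By Jensen's inequality, $y=\int\varphi_t\,dm_\eta$ satisfies $\dot y\le y-y(0)$. Thus $y\le y(0)\le0$, and $\varphi_t\le C$ by Lemma \ref{eta}.

Let $0<\beta\le\beta_0=\min\{\frac{\alpha_0}{n+1},\frac12\}$, and solve
$$(\eta+\ddb\chi)^n=e^{-\beta\phi-c}\eta^n,\qquad\sup\chi=0.$$
By Lemma \ref{eta}, $0\le c\le C$ and $\chi\ge-C$. For $0\le t\le t_\beta=\log(1+1/\beta)$ put $b=\beta(e^t-1)\in[0,1]$ and
$$\underline\varphi=(1-b)\phi+b\chi-\gamma,\qquad\text{where }\ \dot\gamma=\gamma-n\log b+c,\quad\gamma(0)=0.$$
Since $\eta+\ddb\underline\varphi\ge b(\eta+\ddb\chi)$, the right side of (\ref{ma}) at $\underline\varphi$ is at least
$$n\log b-c-(b+\beta)\phi+b\chi-\gamma=\partial_t\underline\varphi-\beta\chi\ge\partial_t\underline\varphi.$$
The maximum principle gives $\varphi_{t_\beta}\ge\chi-\gamma(t_\beta)$. Let $T=t_{\beta_0}+1>2$. Varying $\beta$, we find $|\varphi_t|\le C$ on $[T-1,T+1]$.

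By (\ref{scal}), $\ddot\varphi=\dot\varphi-\Delta h\le\dot\varphi+2n$ on this interval, so $e^{-t}(\dot\varphi+2n)$ is non-increasing. At each point of $M$, the mean value theorem gives a time in $(T-1,T)$ and a time in $(T,T+1)$ at which $|\dot\varphi|\le C$. Hence $|\dot\varphi_T|\le C$. As $h_T+\dot\varphi_T$ is constant and $h_T$ vanishes somewhere, $|h_T|\le C$.
\end{proof}

\subsection{Perelman's estimates with uniform constants}

A flow is called \emph{$B$-bounded} on an interval if $|h|$, $|\nabla h|$, $|\Delta h|$, the diameter and the Sobolev constant are at most $B$ there.

\begin{prop}\label{perelman}
If $H(\omega_0)\le A$, then the flow is $B$-bounded on $[T,\infty)$, where $B$ and $T$ depend only on $n,A$.
\end{prop}

\begin{proof}
For $s\ge1$ we have $h_s\le A+2n$, so Lemma \ref{diameter} bounds $\diam(M,\eta_{\omega_s})$. By Lemma \ref{smoothing}, $|h_t|\le C$ for all $t\ge T_1(n,A)$. On $[s,s+1]$ with $s\ge T_1$, (\ref{ev1}) and (\ref{ev2}) give
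$$\Box\big((t-s)|\nabla h|^2+h^2\big)\le C.$$
Hence $|\nabla h|\le C$ for $t\ge T_1+1$. For $s\ge T_1+1$ they then give
$$\Box\big((t-s)\Delta h+2|\nabla h|^2\big)\le2|\Delta h|-\frac{(\Delta h)^2}{n}+C\le C'.$$
Together with (\ref{scal}), this bounds $|\Delta h|$ for $t\ge T_1+2$.

Fix such a time and write $\omega=\omega_t$. As in \cite{GPSS2}, we get a Sobolev inequality from an auxiliary Monge-Amp\`ere equation. Let $f\ge0$ be smooth with $\|f\|_{L^{n(n+1)}(m_\omega)}\le1$, and solve
$$(\omega+\ddb\rho)^n=c(1+f^n)\omega^n,\qquad\sup\rho=0,$$
where $c\in[\frac12,1]$. Lemma \ref{eta}-2), with $\eta=\eta_\omega$, applies to both $\omega$ and $\omega+\ddb\rho$, so $|\rho|\le C$. By the arithmetic-geometric mean inequality, $n+\Delta\rho\ge f$. For any smooth real function $w$,
$$\int w^2e^\rho\Delta\rho\,dm_\omega=-\int e^\rho\big(2w\,{\rm Re}\langle\nabla w,\nabla\rho\rangle+w^2|\nabla\rho|^2\big)dm_\omega\le\int e^\rho|\nabla w|^2dm_\omega.$$
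Thus $\int fw^2dm_\omega\le C\|w\|^2_{W^{1,2}}$. By duality $\|w\|_{L^{2q}}\le C\|w\|_{W^{1,2}}$, where $q>1$ is the exponent conjugate to $n(n+1)$.

This inequality bounds the volume of unit balls from below, and so bounds the diameter. By Jensen's inequality and (\ref{scal}), it also bounds Perelman's $W$-functional from below at scales in any compact subset of $(0,\infty)$. By Perelman's monotonicity, the $W$-functional of $\omega_{t+1}$ is bounded below at all scales in $(0,1]$. Since the scalar curvature is bounded, the Sobolev inequality with exponent $2n/(n-1)$ follows as in \cite{Zh2}.
\end{proof}

\begin{cor}\label{close}
Suppose that $H(\hat\omega_0)\le A$ and $\mu_{\hat\omega_0}\le K\mu_{\omega_0}$. There are $T,T',C$, depending only on $n,A,K$, such that the two flows satisfy $d(\omega_T,\hat\omega_{T'})\le C$.
\end{cor}

\begin{proof}
Take $T'$ from Proposition \ref{perelman} and let $\omega'=\hat\omega_{T'}$. Then $|h_{\omega'}|\le C$, and $\mu_{\omega'}\le C\mu_{\omega_0}$ by Lemma \ref{dominate}. So $\eta=\eta_{\omega_0}$ has bounded diameter by Lemma \ref{diameter}, and $m_{\omega'}\le Cm_\eta$. Lemma \ref{eta}-2) bounds $d(\omega',\eta)$, and Lemma \ref{smoothing} bounds $d(\eta,\omega_T)$.
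\end{proof}

We also need a converse of the diameter estimate.

\begin{lem}\label{converse}
If $t\ge1$ and $\diam(M,\omega_{t+1})\le D$, then $H(t)\le C(n,D)$.
\end{lem}

\begin{proof}
Lemma \ref{dominate} gives
$$H(t)\le\sup h_t\le(1-e^{-1})H(t)+e^{-1}H(t+1)+2n,$$
so $H(t)-H(t+1)\le2ne$. Solve $\Box f=0$ on $[t,t+1]$ with $f_t=e^{h_t}$. Then $0<f\le b:=e^{H(t)+2n}$. Since $\Box e^h\le2ne^h$, we have $\sup f_{t+1}\ge e^{H(t+1)-2n}$. By (\ref{scal}), $\inf f_{t+1}\le\int f_{t+1}dm_{\omega_{t+1}}\le e^{2n}$.

Hence $u=\sqrt{\log(b/f_{t+1})}$ satisfies $\inf u\le C(n)$ and $\sup u\ge\sqrt{H(t)}$. Q. Zhang's gradient estimate for positive solutions of the heat equation along a Ricci flow \cite{Zh1} says that $|\nabla u|$ is bounded by a universal constant. The lemma follows.
\end{proof}

\section{A comparison inequality for $H$}

\begin{theo}\label{compare}
Let $\omega'$ be any K\"ahler metric and $\omega_0=\omega'+\ddb\varphi_0$. For every $T>0$,
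$$\int_0^T\big(H(\omega_t)-H(\omega')\big)dt\le\min\Big\{d(\omega',\omega_0),\ \sup e^{h_{\omega'}}\cdot\int_M(\sup\varphi_0-\varphi_0)\,dm_{\omega_0}\Big\}.$$
In particular,
\begin{align}\label{decay}
H(\omega_T)\le H(\omega')+\frac{d(\omega',\omega_0)}{T}.
\end{align}
\end{theo}

Letting $T\to\infty$ recovers the theorem of Dervan-Sz\'ekelyhidi \cite{DS} that $H(\omega_t)\to H_M$. Our proof uses quantization and Berndtsson's convexity theorem. A quantized version of the flow is studied by Hisamoto \cite{Hi}.

\begin{proof}
Write $\mu'=\mu_{\omega'}$ and $h'=h_{\omega'}$. Normalize the potentials by $\mu_t=e^{-\varphi_t}\mu'$, so that $\dot\varphi=H-h$ and $\sup\varphi_0\ge0$. We regard $\mu'$ as a Hermitian metric on $K_M^{-1}$. On the $N$-dimensional space $H^0(M,K_M^{-(k-1)})$ put
$$\|s\|_\varphi^2=\int_M|s|^2e^{-k\varphi}d\mu'.$$
By the asymptotics of the Bergman kernel \cite{Ze}, a $\|\cdot\|_\varphi$-orthonormal basis $\{e_j\}$ satisfies
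\begin{align}\label{bergman}
\frac1N\sum|e_j|^2e^{-k\varphi}\mu'=(1+o(1))\,m_{\omega'+\ddb\varphi}\qquad(k\to\infty),
\end{align}
uniformly on compact families of K\"ahler potentials.

Let $e^{-k\lambda_j(t)}$ be the ordered eigenvalues of $\|\cdot\|^2_{\varphi_t}$ with respect to $\|\cdot\|_0^2$. The $\lambda_j$ are Lipschitz in $t$ and lie between $\inf\varphi_t$ and $\sup\varphi_t$. For almost every $t$, first order perturbation theory gives a $\|\cdot\|_{\varphi_t}$-orthonormal basis with $\dot\lambda_j=\int\dot\varphi\,|e_j|^2e^{-k\varphi_t}d\mu'$. Jensen's inequality and (\ref{bergman}) yield
\begin{align}\label{speed}
\frac1N\sum e^{-\dot\lambda_j}\le(1+o(1))\int_Me^{h-H}dm_{\omega_t}=(1+o(1))e^{-H(t)}.
\end{align}

Choose a $\|\cdot\|_0$-orthonormal basis $\{s_j\}$ which is orthogonal for $\|\cdot\|_{\varphi_T}$, with $\|s_j\|^2_{\varphi_T}=e^{-k\lambda_j(T)}$. Set
$$\psi_r=\frac1{k-1}\log\Big(\frac1N\sum e^{rk\lambda_j(T)}|s_j|^2\Big),\qquad L(r)=-\log\int_Me^{-\psi_r}d\mu'.$$
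The function $\psi_{{\rm Re}\,w}(x)$ is $\omega'$-plurisubharmonic in $(x,w)$, so $L$ is convex \cite{Be}. By (\ref{bergman}), $\psi_0\to0$ and $\psi_1\to\varphi_T$ uniformly. Hence $L'(0)\le L(1)-L(0)=o(1)$. This means that
\begin{align}\label{endpoint}
\sum p_j\lambda_j(T)\le o(1),\qquad\text{where }\ p_j=e^{L(0)}\int_M\frac{|s_j|^2}{\sum_i|s_i|^2}e^{-\psi_0}d\mu'.
\end{align}
The $p_j$ are positive with sum $1$. By (\ref{bergman}), $Np_j=(1+o(1))\int e^{h'}|s_j|^2d\mu'$ uniformly in $j$. Jensen's inequality for $x\log x$ now gives
\begin{align}\label{weights}
\sum p_j\log(Np_j)\le\frac1N\sum\int_Mh'e^{h'}|s_j|^2d\mu'+o(1)=H(\omega')+o(1).
\end{align}

Consider $F(t)=\sum p_j\lambda_j(t)$. By the concavity of the logarithm, (\ref{speed}) and (\ref{weights}),
$$\dot F\ge-\sum p_j\log(Np_j)-\log\Big(\frac1N\sum e^{-\dot\lambda_j}\Big)\ge H(t)-H(\omega')-o(1).$$
Integrating and using (\ref{endpoint}), we get
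$$\int_0^T(H(t)-H(\omega'))dt\le-F(0)+o(1).$$
The first bound follows since $-F(0)\le-\inf\varphi_0\le{\rm osc}\,\varphi_0$. For the second,
$$-F(0)\le\sum p_j(\sup\varphi_0-\lambda_j(0))\le(1+o(1))\sup e^{h'}\cdot\Big(\sup\varphi_0-\frac1N\sum\lambda_j(0)\Big).$$
Differentiating the determinant of $\|\cdot\|^2_{r\varphi_0}$ in $r$ and using (\ref{bergman}), we find
$$\frac1N\sum\lambda_j(0)\to\int_0^1\!\int_M\varphi_0\,dm_{\omega'+r\ddb\varphi_0}\,dr\ge\int_M\varphi_0\,dm_{\omega_0},$$
because the inner integral is non-increasing in $r$. Finally, (\ref{decay}) follows from the monotonicity of $H$.
\end{proof}

\section{Local convergence and finiteness of soliton VFs}

From now on flows are freely translated in time. We give $H^0(M,K_M^{-l})$ the inner product $\int\langle\cdot,\cdot\rangle_{\mu_t}d\mu_t$. A basis $s=(s_0,\dots,s_N)$ is regarded as a column. Let $\Gamma_t(s)$ be its Gram matrix and $\Phi_s:M\to\mathbb CP^N$ its Kodaira map. Then $\Gamma_t(gs)=g\Gamma_t(s)g^*$ and $\Phi_{gs}=g\Phi_s$.

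We recall the compactness theorem of Chen-Wang \cite[Theorems 1.2--1.5]{CW}. For its formulation in the Hilbert scheme see \cite[Section 3]{CSW}; compare \cite{WZ1} and \cite[Section 1]{WZ2}.

\begin{theo}\label{CW}
There is $l_0=l_0(n,B)$ such that the following holds for each multiple $l$ of $l_0$. Let $(M_i,\omega^i_t)$ be $B$-bounded on $[-3,3]$, and let $s^i$ be orthonormal at time $0$. Then $\Phi_{s^i}$ is an embedding, $d(\omega_0^i,\frac1l\Phi_{s^i}^*\omega_{FS})$ is bounded, and along a subsequence:

1) $\Phi_{s^i}(M_i)$ converges in the Hilbert scheme to a Q-Fano variety $Y$, embedded by a basis $s$ of $H^0(Y,K_Y^{-l})$.

2) $\omega_t^i$, $\mu^i_t$ and $s^i$ converge smoothly on compact subsets of $\Reg(Y)\times[0,2]$. The limit flow has bounded potentials, and no volume is lost.

3) $(M_i,\omega_0^i)$ converges in the Gromov-Hausdorff topology to the completion of $(\Reg(Y),\omega_Y)$, where $\omega_Y=\lim\omega_0^i$. The metric regular set is $\Reg(Y)$, and its complement has Minkowski codimension at least $4$.
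\end{theo}

We call $Y$ a \emph{limit} of $\omega_0^i$. As $|s^i|$ and $|h|$ are uniformly bounded, the Gram matrices and the values of $H$ converge too. We say that the sequence is \emph{almost stationary} if in addition $H(\omega^i_0)-H(\omega^i_2)\to0$. Let $\mathcal Y_B$ be the set of limits of almost stationary sequences.

\begin{lem}\label{soliton}
For $Y\in\mathcal Y_B$, $\omega_Y$ is a KR soliton. There is a Hermitian matrix $\Lambda_Y$, induced by the soliton VF, such that $e^{t\Lambda_Y}$ preserves $Y$ and $\Gamma_t(s^i)\to e^{-2t\Lambda_Y}$ for $t\in[0,2]$.
\end{lem}

\begin{proof}
On $M_i$ put $E=\Delta h+|\nabla h|^2+h-H$. The bilinear form associated to $Q$ satisfies $Q(h,f)=-\int Ef\,d\mu$, so $|\int Ef\,d\mu|^2\le Q(h)Q(f)$. By assumption $\int_0^2Q(h)dt\to0$. Testing with functions supported in $\Reg(Y)$ shows that $E=0$ in the limit. Since $E$ is uniformly bounded, $\int|E|d\mu\to0$. The weighted Bochner formula then gives
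$$\int|\nabla\nabla h|^2d\mu=\int\big((\Delta h+|\nabla h|^2)^2-|\nabla h|^2\big)d\mu=\int E\,(\Delta h+|\nabla h|^2)\,d\mu\to0.$$
Thus $Z=g^{i\bar j}h_{\bar j}\partial_i$ is holomorphic on $\Reg(Y)$, and it extends to $Y$ by normality. So the limit is a KR soliton.

In the limit $\partial_th=-|\nabla h|^2$ and $\partial_tg_{i\bar j}=-h_{i\bar j}$. Differentiating $g_{i\bar j}Z^i=h_{\bar j}$ gives $\partial_tZ=0$. Moreover
$$\mathcal L_Z\mu=(\Delta h+|\nabla h|^2)\mu=-(h-H)\mu=-\partial_t\mu.$$
Hence ${\rm Im}\,Z$ preserves $\mu_0$, and $\mu_t=\sigma_t^*\mu_0$ for the flow $\sigma_t$ of $-{\rm Re}\,Z$. Write $\sigma_t^*s=e^{t\Lambda_Y}s$. The matrix $\Lambda_Y$ is Hermitian because the flow of ${\rm Im}\,Z$ acts unitarily. Finally $\Gamma_t(\sigma_t^*s)=\Gamma_0(s)=1$.
\end{proof}

We use the following results of Berman-Witt Nystr\"om \cite{BW} on a KR soliton $(Y,\omega_Y)$ with VF $Z$.

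\begin{itemize}
\item[(S1)] Any two KR solitons on $Y$ differ by an automorphism.
\item[(S2)] The group ${\rm Aut}(Y,Z)$ of automorphisms preserving $Z$ is reductive.
\item[(S3)] $(Y,Z)$ is K-polystable. In particular its modified Futaki invariant vanishes, and a $Z$-equivariant special test configuration with zero modified Futaki invariant has central fibre isomorphic to $Y$.
\item[(S4)] Take a torus in ${\rm Aut}(Y)$ whose Lie algebra contains $Z$, and let $\nu$ be the Duistermaat-Heckman probability measure of its canonical action on $K_Y^{-1}$. Then
$$\int p\,e^{\langle p,Z\rangle}d\nu(p)=0,\qquad\int e^{\langle p,Z\rangle}d\nu(p)=e^{-H(Y)}.$$
\end{itemize}

The first identity in (S4) is the vanishing of the modified Futaki invariant. The second holds because $h-H$ is the Hamiltonian of $Z$.

\begin{prop}\label{finite}
For fixed $n,B,l$, the number $H(Y)$ and the spectrum of $\Lambda_Y$ take only finitely many values on $\mathcal Y_B$.
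\end{prop}

\begin{proof}
We may fix the Hilbert scheme and assume that $\Lambda_Y$ is diagonal. Let $\mathbb T$ be the identity component of the stabilizer of $[Y]$ in the diagonal torus of ${\rm GL}(N+1,\mathbb C)$. There are finitely many possible $\mathbb T$. The fixed locus of each has finitely many connected components, and on each component the $\mathbb T$-modules $H^0(Y,\mathcal O(k))$, $k\gg0$, are constant. So there are finitely many possibilities for the Duistermaat-Heckman measure of the action on $\mathcal O(1)$.

This action differs from the canonical action on $K_Y^{-l}$ by a character $\chi$ of $\mathbb T$. By the first identity in (S4), $\chi$ lies in the convex hull of the weights of $\mathbb T$ on $H^0(Y,\mathcal O(1))$. Hence there are finitely many possibilities for $\chi$, and so for the measure $\nu$ of $\mathbb T/\mathbb C^*$.

The torus $\mathbb T/\mathbb C^*$ acts effectively on $Y$, so $\zeta\mapsto\int e^{\langle p,\zeta\rangle}d\nu$ is strictly convex. By (S4), its critical point is $Z$ and its critical value is $e^{-H(Y)}$. Finally, $Z$ and $\chi$ determine $\Lambda_Y$.
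\end{proof}

\begin{lem}\label{isometric}
If $Y,Y'\in\mathcal Y_B$ are isometric as metric spaces, then $H(Y)=H(Y')$.
\end{lem}

\begin{proof}
An isometry identifies the regular sets as Riemannian manifolds. Since $\Delta h=R-n=\Delta h'$, the bounded function $h-h'$ is harmonic there. By Theorem \ref{CW}-3) there are cut-off functions, vanishing near the singular set and tending to $1$ elsewhere, whose Dirichlet energy tends to $0$. Integration by parts shows that $h-h'$ is constant, and the normalization gives $h=h'$.
\end{proof}

\section{GIT and uniqueness of limits}

The next proposition extends the two-step argument of Chen-Sun-Wang \cite{CSW} from one flow to a sequence of flows on varying manifolds. The point is that all errors are uniform in time.

\begin{prop}\label{unique}
Let $(M_i,\omega^i_t)$ be $B$-bounded on $[-3,\infty)$ with $H(\omega^i_0)-H_{M_i}\to0$. Suppose that $\omega_0^i$ converges to $Y$. Then for any $t_i\ge0$, every limit of $\omega^i_{t_i}$ is isomorphic to $(Y,\omega_Y)$. Moreover $(M_i)_\infty\to Y$ in the Gromov-Hausdorff topology, and $Y\cong M_\infty$ if all $M_i$ equal $M$.
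\end{prop}

\begin{proof}
Every sequence of forward translates of these flows is almost stationary. Put $\Lambda=\Lambda_Y$ and $y=[Y]$. Below, $o(1)$ denotes a quantity which tends to $0$ as $i\to\infty$, uniformly in the integer $j\ge0$.

\emph{Step 1: choice of bases.}
Start from the given basis $s^{i,0}$ and define
$$s^{i,j+1}=A_{i,j}s^{i,j},\qquad A_{i,j}=\Gamma_{j+1}(s^{i,j})^{-1/2}.$$
Then $s^{i,j}$ is orthonormal at time $j$. Apply Lemma \ref{soliton}, with $t=1$ and $t=2$, to arbitrary sequences of integer translates. It shows that $A_{i,j+1}=A_{i,j}+o(1)$, and that $A_{i,j}$ is within $o(1)$ of $\{e^{\Lambda_{Y'}}\,|~Y'\in\mathcal Y_B\}$.

By Proposition \ref{finite}, this set lies in finitely many unitary conjugacy classes. Since $A_{i,0}\to e^\Lambda$, all $A_{i,j}$ are within $o(1)$ of the class of $e^\Lambda$. The orbit map from ${\rm U}(N+1)$ to this class is a submersion. So we can choose inductively unitary matrices $u_{i,j}$ with
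$$u_{i,0}=1,\qquad u_{i,j+1}=u_{i,j}+o(1),\qquad u_{i,j}A_{i,j}u_{i,j}^{-1}=e^\Lambda+o(1).$$
Replace $s^{i,j}$ by $u_{i,j}s^{i,j}$, and keep the notation $A_{i,j}$ for the transition matrices. Then
\begin{align}\label{transition}
A_{i,j}=e^\Lambda+o(1).
\end{align}
Let $x_{i,j}$ be the Hilbert point defined by $s^{i,j}$, so that $x_{i,j+1}=A_{i,j}x_{i,j}$. We have $\Gamma_{j+1}(s^{i,j})=(A_{i,j}^*A_{i,j})^{-1}$. Hence every limit of a sequence $x_{i,j_i}$ is a point $[Y']$ with $Y'\in\mathcal Y_B$ and $\Lambda_{Y'}=\Lambda$. In particular it is fixed by $e^{t\Lambda}$, and so $\dist(x_{i,j+1},x_{i,j})=o(1)$.

\emph{Step 2: an invariant flag.}
Let $\mathcal F$ be the flag in $\mathbb C^{N+1}$ whose members are the sums of the eigenspaces of $\Lambda$ with eigenvalue at most $c$, $c\in\mathbb R$. It is a fixed point of $e^{-\Lambda}$ on the flag manifold, and the differential there is a strict contraction. By (\ref{transition}), there are closed balls about $\mathcal F$, of radii $r_i\to0$, which every $A_{i,j}^{-1}$ maps into themselves. By compactness we find flags $\mathcal F_{i,j}$ in these balls with $A_{i,j}\mathcal F_{i,j}=\mathcal F_{i,j+1}$ for all $j$.

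After unitary changes of basis of the form $1+o(1)$, we may thus assume that every $A_{i,j}$ preserves $\mathcal F$. Then
$$\bar A_{i,j}=\lim_{t\to\infty}e^{t\Lambda}A_{i,j}e^{-t\Lambda}=e^\Lambda+o(1)$$
exists and lies in the centralizer $G$ of $\Lambda$ in ${\rm GL}(N+1,\mathbb C)$.

\emph{Step 3: reduction to a $G$-orbit.}
Embed the Hilbert scheme equivariantly in $\mathbb P(V)$, and give $V$ a ${\rm U}(N+1)$-invariant norm. Let $V=\bigoplus V_c$ be the eigenspace decomposition of $\Lambda$. By Step 1, all $x_{i,j}$ are within $o(1)$ of a single $\mathbb P(V_c)$. Lift them to vectors $v_j$ with $v_{j+1}=A_{i,j}v_j$. Then $|v_{j+1}|\le(e^c+o(1))|v_j|$.

Let $v_j^+$ be the component of $v_j$ in $V_{>c}$. Since $A_{i,j}$ preserves $V_{\le c}$, we have $|v^+_{j+1}|\ge(e^{c'}-o(1))|v_j^+|$ for a fixed $c'>c$. Letting $j\to\infty$ shows that all $v_j^+$ vanish when $i$ is large. Consequently the points $\bar x_{i,j}=\lim_{t\to\infty}e^{t\Lambda}x_{i,j}$ lie in $\mathbb P(V_c)$ and satisfy
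\begin{align}\label{reduced}
\dist(\bar x_{i,j},x_{i,j})=o(1),\qquad\bar x_{i,j+1}=g_{i,j}\bar x_{i,j},
\end{align}
where $g_{i,j}=e^{-\Lambda}\bar A_{i,j}\in G$ and $g_{i,j}=1+o(1)$.

\emph{Step 4: a conserved quantity.}
The stabilizer $G_y$ is an extension of ${\rm Aut}(Y,Z)$ by the scalars, so it is reductive by (S2). As in Luna's slice theorem, identify $T_y\mathbb P(V)$ $G_y$-equivariantly with an affine chart about $y$. Choose a $G_y$-invariant complement $S$ to $T_y(G\cdot y)$.

The map $G\times_{G_y}S\to\mathbb P(V)$ is injective on the zero section and is a local biholomorphism along it. Put $G^c=G\cap{\rm U}(N+1)$. The map therefore identifies a neighborhood of the compact set $G^c\cdot[1,0]$ with a neighborhood $\mathcal U$ of $G^c\cdot y$. Let $\pi:S\to\mathbb C^m$ be given by homogeneous generators, of positive degree, of the ring of $G_y$-invariant polynomials. Then $\Pi([g,v])=\pi(v)$ defines a map on $\mathcal U$ which is annihilated by the VFs of $G$.

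We claim that $\dist(\bar x_{i,j},G^c\cdot y)=o(1)$. Suppose not. Take a small $r>0$ such that $\mathcal U$ contains the $2r$-neighborhood of $G^c\cdot y$ and, along a subsequence, there is a first index $j_i$ at which the distance is at least $r$. By (\ref{reduced}), we may assume that $\bar x_{i,j_i}$ and $x_{i,j_i}$ converge to a point $y'=[Y']$ at distance $r$ from $G^c\cdot y$. Also by (\ref{reduced}),
$$\Pi(\bar x_{i,j_i})=\Pi(\bar x_{i,0})\to0.$$
Thus $y'=g\cdot v$ with $g\in G$, $v\in S$ and $\pi(v)=0$.

By the Hilbert-Mumford criterion, a one-parameter subgroup of $G_y$ contracts $v$ to $y$. This gives a special test configuration for $Y'$ with central fibre $Y$. It is equivariant for the soliton VFs, because $\Lambda_{Y'}=\Lambda$. Its modified Futaki invariant vanishes by (S3) for $Y$, so $Y'\cong Y$ by (S3) for $Y'$. By (S1) the isomorphism can be chosen to identify the solitons. It is then induced by a unitary matrix commuting with $\Lambda$. Hence $y'\in G^c\cdot y$, a contradiction.

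\emph{Step 5: conclusion.}
By the claim, every limit at integer times is isomorphic to $Y$ as a variety. The same holds at arbitrary times $t_i$, since orthonormal bases at times $t_i$ and $\lfloor t_i\rfloor$ differ by matrices in a compact subset of ${\rm GL}(N+1,\mathbb C)$. The metrics agree by Lemma \ref{soliton} and (S1).

Now choose $t_i$ so large that $(M_i,\omega^i_{t_i})$ is within $1/i$ of $(M_i)_\infty$. This shows that $(M_i)_\infty\to Y$. If all $M_i$ equal $M$, we can also require the Hilbert point at time $t_i$ to be within $1/i$ of the compact set of embeddings of $M_\infty$ by orthonormal bases. Then $Y\cong M_\infty$.
\end{proof}

\section{Proofs of Theorem \ref{main}, Corollary \ref{fixed} and Theorem \ref{deform}}

\subsection{The entropy gap}

Every Fano manifold of dimension $n$ has a metric with $\Ric(\omega)\ge c(n)\omega$, where $c(n)>0$ \cite{GPSS1}. By Myers' theorem and Lemma \ref{eta}-3), $H_M\le A_n$ for a dimensional constant $A_n$. Let $B_n$ be the constant of Proposition \ref{perelman} for $A=A_n+1$.

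The set $\{H(Y)\,|~Y\in\mathcal Y_{B_n}\}$ is finite by Proposition \ref{finite}, and it contains every $H_M=H(M_\infty)$. We fix $\delta_n\in(0,\frac12)$ such that distinct elements of this set differ by more than $2\delta_n$.

\begin{lem}\label{pigeon}
Suppose that $H(\omega^i_0)\le A$ and $T_i\to\infty$. Along a subsequence there are $t_i\in[T_i/2,T_i]$ such that $\omega^i_{t_i}$ converges to some $Y\in\mathcal Y_{B(n,A)}$, and
$$\liminf H(\omega^i_{T_i})\le H(Y)\le\limsup H(\omega^i_0).$$
\end{lem}

\begin{proof}
On some interval $[t_i,t_i+2]\subset[T_i/2,T_i]$, $H$ decreases by $O(A/T_i)$. By Proposition \ref{perelman}, the flows translated by $t_i$ are almost stationary.
\end{proof}

\begin{prop}\label{basin}
Consider all flows in dimension $n$ with $H(\omega_0)\le H_M+2\delta_n$. Then $H(\omega_t)-H_M\to0$ uniformly, and $T_\epsilon(\omega_0)\le T(n,\epsilon)$.
\end{prop}

\begin{proof}
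Suppose that $H(\omega^i_{T_i})\ge H_{M_i}+\delta$ for some $\delta>0$ and $T_i\to\infty$. We may assume that $H_{M_i}$ is constant. Lemma \ref{pigeon} gives $Y\in\mathcal Y_{B_n}$ with $\delta\le H(Y)-H_{M_i}\le2\delta_n$. This contradicts the choice of $\delta_n$.

Hence Proposition \ref{unique} applies to any sequence of these flows translated by times $t_i\to\infty$. It shows that $(M_i,\omega^i_{t_i})$ and $(M_i)_\infty$ have the same subsequential limits, which proves the second assertion.
\end{proof}

\begin{prop}\label{back}
There are $\epsilon_n,S_n>0$ such that $H(\omega_t)\le H_M+\delta_n$ for all $t\ge T_{\epsilon_n}(\omega_0)+S_n$.
\end{prop}

\begin{proof}
Otherwise, after translation, there are flows and times $T_i\to\infty$ with
$$\dist_{GH}((M_i,\omega^i_t),(M_i)_\infty)\le\frac1i\ \text{ for all }t\ge0,\qquad H(\omega^i_{T_i})>H_{M_i}+\delta_n.$$
We may assume that $H_{M_i}$ is constant. Since $(M_i)_\infty$ has diameter at most $B_n$, Lemma \ref{converse} bounds $H(\omega^i_1)$. Lemma \ref{pigeon} then gives a limit $Y$ with $H(Y)\ge H_{M_i}+\delta_n$. Translating by sufficiently large times gives another almost stationary sequence, whose limit $Y'$ has $H(Y')=H_{M_i}$. Both $Y$ and $Y'$ are the Gromov-Hausdorff limit of $(M_i)_\infty$. This contradicts Lemma \ref{isometric}.
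\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly 1) implies 2). Assume 2), and let $T=\sup_aT_{\epsilon_n}(\omega^a)+S_n$. By Proposition \ref{back} and Lemma \ref{dominate}, 3) holds with $\hat\omega^a=\omega^a_T$ and $K=e^{n(T+1)}$.

Assume 3). Corollary \ref{close} gives $d(\omega^a_T,\hat\omega^a_{T'})\le C$, with $T,T',C$ depending only on $n,K$. By (\ref{decay}),
$$H(\omega^a_{T+C/\delta_n})\le H(\hat\omega^a_{T'})+\delta_n\le H_{M_a}+2\delta_n.$$
Proposition \ref{basin} now gives 1), with the stated dependence of the constants. If all $M_a$ equal $M$, Proposition \ref{unique} shows that every limit of $\omega^{a_i}_{t_i}$, in the sense of Theorem \ref{CW}, is $(M_\infty,\omega_\infty)$.
\end{proof}

\subsection{A fixed manifold}

Here and in Section 6, $\hat\omega$ is a fixed metric on $M$ with $H(\hat\omega)\le H_M+\delta_n$.

\begin{proof}[Proof of Corollary \ref{fixed}]
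1) For $\omega=\omega_*+\ddb\varphi$ we have
$$\sup\frac{\mu_{\omega_*}}{\mu_\omega}=\int_Me^{-(\varphi-\sup\varphi)}d\mu_{\omega_*}.$$
Since $\mu_{\hat\omega}\le C\mu_{\omega_*}$, (\ref{integrable}) implies (\ref{criterion}).

2) Here $M_\infty\cong M$. Suppose that a sequence $\omega^i$ in the family satisfies
$$K_i=\inf_{\sigma\in{\rm Aut}(M)}\sup\frac{\sigma^*\mu_{\omega_*}}{\mu_{\omega^i}}\to\infty.$$
Choose $t_i\to\infty$ with $e^{nt_i}=o(K_i)$. Along a subsequence, the Hilbert points $x_i$ of $\omega^i_{t_i}$ converge to $[Y]$ with $Y\cong M$. They lie in the ${\rm GL}(N+1,\mathbb C)$-orbit of $[Y]$, which is locally closed. So $x_i=g_i[Y]$ with $g_i\to1$.

The maps $g_i^{-1}\Phi_{s^i}:M\to Y$ are isomorphisms. The bound on potentials in Theorem \ref{CW} therefore gives $\sigma_i\in{\rm Aut}(M)$ with $d(\omega^i_{t_i},\sigma_i^*\omega_*)\le C$. By Lemma \ref{dominate}, $K_i\le Ce^{nt_i}$, a contradiction.

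3) Recall that $\alpha(M)$ is the supremum of those $\gamma$ for which $\int e^{-\gamma\varphi}\omega_*^n$ is bounded over all K\"ahler potentials with $\sup\varphi=0$. If $\alpha(M)>1$, apply 1).

Conversely, suppose that $T_{\epsilon_n}$ is bounded. By Proposition \ref{back} and Lemma \ref{dominate}, there is a fixed time $T$ such that $h_T\le C$ and $\mu_T\le C\mu_0$ for every flow. By Lemma \ref{diameter}, $\diam(M,\eta_\omega)\le D$ for all $\omega$. Let $\alpha_0$ be the corresponding constant of Lemma \ref{eta}.

Assume that $\alpha(M)\le1$, and choose $\gamma<\alpha(M)<(1+\alpha_0)\gamma$. For a K\"ahler potential $\varphi$ with $\sup\varphi=0$, the form $\omega=\omega_*+\gamma\ddb\varphi$ is K\"ahler. The density $\mu_\omega/\mu_{\omega_*}$ is uniformly comparable to $e^{-\gamma\varphi}$, so it is bounded in $L^p$ for some $p>1$. By Ko\l odziej's estimate \cite{Ko}, $\eta=\eta_\omega$ satisfies $d(\omega_*,\eta)\le C$.

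Thus $h_\eta-\gamma\varphi$ has bounded oscillation. As $h_\eta\le C$, we get $h_\eta\le\gamma\varphi+C$. Lemma \ref{eta}-3) now yields $\int e^{-(1+\alpha_0)\gamma\varphi}\omega_*^n\le C$ for all $\varphi$, contrary to the choice of $\gamma$.
\end{proof}

\subsection{Varying complex structures}

\begin{proof}[Proof of Theorem \ref{deform}]
The flows $\omega^i_t$ converge smoothly to $\omega'_t$ on each bounded time interval. Assume 1), and fix $t$ with $H(\omega'_t)<H_{M'}+\delta_n$. Then $H(\omega^i_t)\le H_{M_i}+2\delta_n$ for large $i$, and Proposition \ref{basin} gives 2). Under 2) the limits in $i$ and $t$ can be interchanged, which gives 3).

Assume 3). Given any subsequence, translate by sufficiently large times and pass to a limit $Y\in\mathcal Y_{B_n}$. Then $Y$ is isometric to $M'_\infty$, and $H(Y)=\lim H_{M_i}$ along a further subsequence. Lemma \ref{isometric} gives 1).

Finally let $M_i\cong M$, and take $t_k\to\infty$. By Kodaira vanishing, pluri-anticanonical sections vary continuously with the complex structure. So we can choose $i_k$ such that the Hilbert points of $\omega^{i_k}_{t_k}$ and $\omega'_{t_k}$, for suitable orthonormal bases, are within $1/k$ of each other. Then the variety $M'_\infty$ is a limit of $\omega^{i_k}_{t_k}$. By the proof of Theorem \ref{main}, this limit is $M_\infty$, and the solitons agree by (S1).
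\end{proof}

\section{Proof of Theorem \ref{waiting}}

We need two facts about degenerations. First, let $X$ and $Y$ be Q-Fano varieties embedded by $|-lK|$, and suppose that $[Y]$ lies in the closure of the ${\rm GL}(N+1,\mathbb C)$-orbit of $[X]$. Then $X$ degenerates to $Y$. Indeed, a suitable curve in the group gives a flat family $\mathcal X$ with normal fibres and special fibre $Y$. The sheaves $\mathcal O(1)$ and $\mathcal O(-lK_{\mathcal X})$ differ, near the special fibre, by a multiple of that fibre. So the family is $\mathbb Q$-Gorenstein.

Second, we have:
\begin{itemize}
\item[(S5)] If a KR soliton $Y$ degenerates to a KR soliton $Y'$, then $H(Y)\le H(Y')$.
\end{itemize}
Indeed, by (S3) and Han-Li \cite{HL}, $-H(Y)$ is the infimum of the non-Archimedean $H$-functional of $Y$. This infimum is lower semicontinuous in $\mathbb Q$-Gorenstein families by Blum-Liu-Xu-Zhuang \cite{BLXZ}.

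\subsection{Upper bounds}

\begin{proof}[Proof of 1) and 3)]
Apply Theorem \ref{compare} with $\omega'=\hat\omega$. By the Green formula, its right side is at most
$$b=\min\{d(\omega_*,\omega_0),\ CI(\omega_*,\omega_0)\}+C.$$
So $H\le H_M+2\delta_n$ at time $b/\delta_n$, and Proposition \ref{basin} gives 1).

In the situation of 3), fix $A>H(\omega_*)$. For flows on $M$, each limit $Y$ in Lemma \ref{pigeon} is a degeneration of $M$, so $H(Y)\le H_M$. Hence there is a time $T(A)$ by which every flow with $H(\omega_0)\le A$ reaches $H\le H_M+\delta_n$. By (\ref{decay}) and Proposition \ref{basin},
$$\tau_\epsilon(r)\le\frac{r}{A-H(\omega_*)}+T(A)+T(n,\epsilon).$$
Since $A$ is arbitrary, $\tau_\epsilon(r)=o(r)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of 2)]
Let $\mathcal X$ be the degeneration, with local parameter $z$ on the base and fibres $X_z$. Choose a multiple $l$ of $l_0(n,B_n)$ such that $K_{\mathcal X}^{-l}$ is relatively very ample. Take a holomorphic frame $s^z$ of its direct image near $z=0$. Let $x_z$ be the Hilbert point of $X_z$, and let $\omega^z=\frac1l\Phi_{s^z}^*\omega_{FS}$. Under the trivialization over $z\ne0$, the frame is meromorphic in $z$. Hence
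\begin{align}\label{arc}
\dist(x_z,[Y])\le C|z|,\qquad d(\omega_*,\omega^z)\le C\log\frac1{|z|}.
\end{align}
It suffices to prove that $T_\epsilon(\omega^z)\ge c\log\frac1{|z|}$ for all small $z$.

We claim that along the flow starting from $\omega^z$,
\begin{align}\label{gram}
e^{-Ct}\le\Gamma_t(s^z)\le e^{Ct}\qquad(t\ge T),
\end{align}
with $C,T$ independent of $z$.

The measure $\mu_{\omega^z}$ is the normalization of the volume form $(\sum_\alpha|s^z_\alpha|^2)^{-1/l}$. Since $Y$ is klt, the mass of this form stays bounded away from $0$ and $\infty$ as $z\to0$ \cite{Li,BJ}. Fix a coordinate ball $U\Subset\Reg(Y)$ and nearby balls $U_z\subset X_z$. On $U_z$ the metrics $\omega^z$ converge smoothly, and $\mu_{\omega^z}\ge c\,m_{\omega^z}$. Apply Lemma \ref{diameter} with $\nu$ the normalized volume of $U_z$. It shows that $\eta=\eta_{\omega^z}$ has uniformly bounded diameter.

Let $\xi=\sum a_\alpha s^z_\alpha$ with $|a|=1$. Since $\mu_\eta=e^{h_\eta}\mu_{\omega^z}$,
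$$\int|\xi|^2_{\mu_\eta}d\mu_\eta=\int|\xi|^2_{\mu_{\omega^z}}e^{(l+1)h_\eta}dm_\eta.$$
This is bounded above, because $|\xi|_{\mu_{\omega^z}}\le C$ and $h_\eta\le C$. It is also bounded below. Indeed, $|\xi|_{\mu_{\omega^z}}\ge c$ on a subset of $U_z$ of $m_\eta$-measure at least $c$. The $L^1$-bound in Lemma \ref{eta}-3) gives $h_\eta\ge-C$ on half of this subset.

By Lemma \ref{smoothing}, the same bounds hold with $\omega^z_T$ in place of $\eta$, and $|h_T|\le C$. The maximum principle and Proposition \ref{perelman} give $|h_t|\le C$ for all $t\ge T$. Now (\ref{gram}) follows from (\ref{ev1}).

Suppose that $T_\epsilon(\omega^{z_i})=o(\log\frac1{|z_i|})$ for some $z_i\to0$. Choose $t_i=o(\log\frac1{|z_i|})$ with $t_i-T_\epsilon(\omega^{z_i})\to\infty$, and let $g_i=\Gamma_{t_i}(s^{z_i})^{-1/2}$. By Propositions \ref{back}, \ref{basin} and \ref{unique}, a subsequence of $g_ix_{z_i}$ converges to a Hilbert point of $M_\infty$. By (\ref{arc}) and (\ref{gram}),
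$$\dist(g_ix_{z_i},g_i[Y])\le e^{Ct_i}|z_i|\to0.$$
So $Y$ degenerates to $M_\infty$, and (S5) gives $H(Y)\le H(M_\infty)=H_M$. This contradicts the assumption on $Y$.
\end{proof}

\subsection{Further remarks}

\begin{rem}
The family $\{x_0x_1-x_2^2=zw\}\subset\mathbb P(1,1,1,2)$ degenerates $\mathbb CP^2$ to $\mathbb P(1,1,4)$. This toric orbifold has a KR soliton \cite{SZ}, which is not KE because the automorphism group is not reductive. Hence the waiting time grows linearly on $\mathbb CP^2\times\mathbb CP^{n-2}$, although this manifold is homogeneous and KE.
\end{rem}

\begin{rem}
In case 3) of Theorem \ref{waiting}, Theorem \ref{main} and Corollary \ref{fixed} show that $\tau_\epsilon$ is bounded if $\alpha(M)>1$ and unbounded otherwise. We have not determined its exact order of growth in the latter case. Also, $\delta_n$ and $T(n,\epsilon)$ come from compactness arguments and are not effective.
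\end{rem}

\end{document}
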